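\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\INF}{\textnormal{\textsc{inf}}}
\newcommand{\CON}{\textnormal{\textsc{con}}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{\Large A Short Proof of Unbounded Discrepancy for\\
Deterministic Random Walks on Regular Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
    The Propp machine imitates a random walk by letting every vertex of a
    graph deal out its chips to its neighbors in cyclic order.

    Cooper, Doerr, Friedrich and Spencer (Random Struct.\ Algorithms (2010))
    proved that on the infinite $k$-regular tree ($k\ge3$), the number of
    chips on a vertex after $T$ rounds can differ by $\Omega(\sqrt{kT})$ from
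    its expectation under the random walk. Their proof rests on an exact count
    of lattice paths and an asymptotic analysis of the resulting formula.

    We give a proof that needs neither. It uses only Chebyshev's inequality
    and the fact that every vertex has at least $k-1$ children. It applies to
    all rotor settings and gives the stronger bound
    $\Omega(k\min\{T,\sqrt{kT}\})$. A separate argument shows that this is
    tight in both $k$ and $T$, and recovers the result that, for fixed $k$,
    a deviation of $D$ requires $\exp(\Omega(D^2))$ contributing vertices.
\end{abstract}

\section{Introduction}

In the rotor-router model, which goes back to Priezzhev et
al.~\cite{Priezzhev} and is also called the Propp machine, the random choices
of a random walk are replaced by a pointer at each vertex that cycles through
the neighbors. Suppose that many chips walk simultaneously. The \emph{single
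vertex discrepancy} measures how far the number of chips on a vertex is from
the number expected there under independent random walks.

Cooper and Spencer~\cite{CS} bounded this discrepancy on $\Z^d$ by a constant
depending only on $d$, provided that all chips start in the same class of the
bipartition. The best constants for $d=1$ and $d=2$ are studied
in~\cite{CDST,DF}, and the proviso cannot be dropped~\cite{FKK}.

Cooper, Doerr, Friedrich and Spencer~\cite{CDFS} discovered that no such
constant exists for the $k$-regular tree with $k\ge3$. Their main result
\cite[Theorem~3]{CDFS} gives a discrepancy of $\Omega(\sqrt{kT})$ after $T$
rounds. To prove it, they derive a recursion for the effect of a single move,
solve it in terms of ballot numbers, and evaluate the solution at a suitable
time with the help of Stirling's formula and the digamma function. The theorem
is stated for all initial rotor directions, while the computation is carried
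out for rotors pointing at the target vertex. We know of no other proof.

In this work we prove the theorem without evaluating any transition
probability. Root the tree at the target vertex. Let $m(\x)$ be the largest
probability, over all times before $T$, that a random walk from the root is at
$\x$, and let $M=\sum_\x m(\x)$. A well-timed move from $\x$ to its parent
gains the value of $m$ at the parent and loses at most the average of $m$ over
the neighbors of $\x$. If all vertices make such a move, they gain at least
$(k-1)M$ and lose at most $M$. Finally, $M$ is large because the walk has a
drift, so that at well separated times it lives on essentially disjoint sets.

This comparison is the new ingredient. The framework around it is known.
Prescribing the numbers of chips modulo $k$, and letting each vertex make one
well-timed move, are ideas of Cooper, Doerr, Spencer and Tardos~\cite{CDST}
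that were adapted to trees in~\cite{CDFS}. Splitting the discrepancy into the
influences of single moves is due to~\cite{CS}. We prove the little that we
need of this in Sections~\ref{sec:forcing} and~\ref{sec:basic}, and the proof
of the main theorem ends with Section~\ref{sec:div}.

The bound obtained is $k\min\{T,\sqrt{kT}\}/200$. For $T\ge k$, its order
exceeds $\sqrt{kT}$ by a factor of $k$. Section~\ref{sec:num}, which is not
needed for the main theorem, gives a matching upper bound. It also reproves the
results of~\cite{CDFS} on the numbers of vertices and chips that a large
discrepancy requires.


\section{Preliminaries}
\label{sec:prelim}

Let $V$ be the vertex set of the infinite $k$-regular tree, $k\ge3$, and let
$\Gamma(\x)$ be the set of neighbors of $\x$. We call the two classes of the
bipartition \emph{even} and \emph{odd}.

Every vertex $\x$ has its own cyclic order of $\Gamma(\x)$, the \emph{rotor
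sequence}, and a \emph{rotor} that points to a member of $\Gamma(\x)$. Round
$t$ of the \emph{Propp machine} leads from time $t$ to time $t+1$. In this
round, $\x$ sends away, one by one, the $f(\x,t)$ chips it holds at time $t$.
Each chip follows the rotor, which then turns to the next neighbor. The rotor
sequences and initial rotor directions are arbitrary and remain fixed
throughout. An \emph{initial configuration} is thus a map
$f(\cdot,0)\colon V\to\N_0$. It is \emph{even} if it vanishes on all odd
vertices. We write $E(\x,t)$ for the expected number of chips on $\x$ at time
$t$ when the same chips perform simple random walks instead.

Fix a run-time $T\ge1$. Starting from an even configuration, only one class of
the bipartition can be occupied at time $T$, in either model. Let the
\emph{origin} $\0$ be any vertex of that class. We study the
\emph{discrepancy}
\[
    D:=f(\0,T)-E(\0,T).
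\]
Let $|\x|$ be the distance from $\x$ to $\0$, and let
$B:=\{\x\in V : |\x|\le T\}$. The \emph{parent} $\x^-$ of $\x\ne\0$ is its
neighbor closer to $\0$. The notation $\x\sim t$ stands for
$|\x|\equiv T-t \pmod 2$. So $\x\sim0$ says that $\x$ is even, and for an even
initial configuration $f(\x,t)=0$ unless $\x\sim t$.

Let $H(\x,t)$ be the probability that a random walk from $\x$ is at $\0$ after
$t$ steps. Reversing paths shows that $H(\cdot,t)$ is also the distribution of
a random walk from $\0$ after $t$ steps. It is positive exactly at those $\x$
for which $t-|\x|$ is even and nonnegative. Conditioning on the first step
gives
\begin{equation}
    H(\x,t)=\frac1k\sum_{\y\in\Gamma(\x)}H(\y,t-1)\qquad(t\ge1).
    \label{eq:mean}
\end{equation}


\section{Forcing Residues Modulo $k$}
\label{sec:forcing}

We need only a finite version of the forcing theorems of~\cite{CDST,CDFS}.
In this version their argument becomes a greedy procedure.

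\begin{lem}
    \label{lem:forcing}
    Let $\pi\colon B\times\{0,\ldots,T-1\}\to\N_0$ satisfy $\pi(\x,t)=0$
    unless $\x\sim t$. Then some even initial configuration with finitely many
    chips yields $f(\x,t)\equiv\pi(\x,t)\pmod k$ for all $\x\in B$ and
    $0\le t<T$.
\end{lem}

\begin{proof}
    Only the pairs $(\x,t)$ with $\x\sim t$ need attention. Start without
    chips and repair these pairs one at a time, in order of increasing $t$
    and, for equal $t$, of nondecreasing $|\x|$.

    To repair $(\x,t)$, go $t$ steps from $\x$ away from the origin. The
    vertex $\y$ reached has $|\y|=|\x|+t$ and is therefore even. Add $k^t$
    chips to the initial pile on $\y$. In each of the first $t$ rounds the
    number of additional chips on any vertex is a multiple of $k$, so they are
    shared equally among the neighbors and cause only full turns of the rotor.
    Hence no residue before time $t$ changes, and $f(\z,t)$ grows by the
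    number of walks of length $t$ from $\y$ to $\z$. This number is $1$ for
    $\z=\x$ and $0$ for every other $\z$ with $|\z|\le|\x|$. So at most $k-1$
    such additions repair $(\x,t)$ and spoil no earlier pair.
\end{proof}


\section{The Basic Identity}
\label{sec:basic}

As in~\cite{CS,CDFS}, we assign to a move from $\x$ to a neighbor $\y$ in
round $t<T$ the \emph{influence}
\[
    \INF(\x,\y,t):=H(\y,T-t-1)-H(\x,T-t).
\]
The \emph{contribution} $\CON(\x)$ is the total influence of all moves out of
$\x$ in rounds $0,\ldots,T-1$. It is zero for $\x\notin B$.

\begin{lem}
    \label{lem:basic}
    We have $D=\sum_{\x\in B}\CON(\x)$. In computing $\CON(\x)$, each number
    $f(\x,t)$ may be replaced by any nonnegative integer congruent to it
    modulo~$k$.
\end{lem}

\begin{proof}
    Along the path $\x_0,\ldots,\x_T$ of a chip, the influences add up to
    $H(\x_T,0)-H(\x_0,T)$. Summing over all chips gives $f(\0,T)-E(\0,T)$.
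    (Only the finitely many chips starting in $B$ produce nonzero terms.)
    For the second claim, note that $k$ consecutive moves out of $\x$ in one
    round serve each neighbor once. They restore the rotor, and
    by~\eqref{eq:mean} their total influence is zero.
\end{proof}


\section{Divergence of the Two Models}
\label{sec:div}

We can now prove the main theorem. Put $L:=\min\{T,\sqrt{kT}\}$.

\begin{thm}
    \label{thm:div}
    For all $k\ge3$ and $T\ge1$, all rotor sequences and all initial rotor
    directions, there is an even initial configuration with finitely many
    chips such that
    \[
        |D|\ \ge\ \frac{kL}{200}\ \ge\ \frac{\sqrt{kT}}{200}.
    \]
    There is also one such that $D\ge kL/100-2k$. The term $-2k$ can be
    omitted if the rotor of every $\x\ne\0$ initially points to $\x^-$.
\end{thm}

Define
\[
    m(\x):=\max_{0\le t<T}H(\x,t),\qquad M:=\sum_{\x\in V}m(\x).
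\]
Note that $m(\x)>0$ if and only if $|\x|<T$. The following lemma is the only
estimate on the random walk that we use.

\begin{lem}
    \label{lem:M}
    $M\ge 3L/100$.
\end{lem}

\begin{proof}
    We use the standard height (or Busemann) function of the tree. Fix an
    infinite path starting at $\0$. Direct its edges away from $\0$, and
    direct all other edges towards the path. Then each vertex has exactly one
    outgoing edge. Define $h\colon V\to\Z$ by $h(\0)=0$ and the rule that $h$
    drops by one along each directed edge.

    Along a random walk, the increments of $h$ are independent. Each equals
    $-1$ with probability $1/k$ and $+1$ otherwise, so it has mean
    $\mu=1-2/k\ge1/3$ and variance $1-\mu^2<4/k$. By Chebyshev's inequality,
    at time $t<T$ the walk from $\0$ lies in
    \[
        V_t:=\big\{\x\in V : |h(\x)-\mu t|\le4\sqrt{T/k}\,\big\}
    \]
    with probability at least $3/4$. Since $\mu\ge1/3$, a vertex belongs to at
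    most $1+24\sqrt{T/k}$ of the sets $V_t$. As $T/L=\max\{1,\sqrt{T/k}\}$,
    this number is at most $25T/L$. Therefore
    \[
        \frac34\,T\ \le\ \sum_{t=0}^{T-1}\sum_{\x\in V_t}H(\x,t)
        \ \le\ \frac{25T}{L}\,M. \qedhere
    \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
    For each $\x\in B':=B\setminus\{\0\}$, choose $t_\x\in\{0,\ldots,T-1\}$
    with
    \[
        H(\x^-,T-t_\x-1)=m(\x^-).
    \]
    This value is positive, so $\x\sim t_\x$. Let $s_\x\in\{0,1\}$ be the
    first time with $\x\sim s_\x$. Then $s_\x\le t_\x$. Let
    $a_\x\in\{0,\ldots,k-1\}$ be the number of steps that take the rotor of
    $\x$ from its initial direction to $\x^-$.

    Set $\pi_0(\x,s_\x):=a_\x$ for $\x\in B'$, and $\pi_0:=0$ elsewhere.
    Obtain $\pi_1$ from $\pi_0$ by adding $1$ at each pair $(\x,t_\x)$.
    Lemma~\ref{lem:forcing} gives initial configurations for $\pi_0$ and
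    $\pi_1$. Call their discrepancies $D_0$ and $D_1$.

    By Lemma~\ref{lem:basic}, we may compute $D_i$ as if each $\x\in B$ sent
    exactly $\pi_i(\x,t)$ chips in round $t$. In both cases $\x\in B'$ first
    makes the same $a_\x$ moves, after which its rotor points to $\x^-$.
    Under $\pi_1$ it then makes one more move, in round $t_\x$. Hence,
    by~\eqref{eq:mean},
    \begin{align*}
        D_1-D_0
        &=\sum_{\x\in B'}\INF(\x,\x^-,t_\x)\\
        &\ge\sum_{\x\in B'}m(\x^-)
            -\frac1k\sum_{\x\in B'}\sum_{\y\in\Gamma(\x)}m(\y)
        \ \ge\ (k-1)M-M.
    \end{align*}
    The last step holds because each $\y$ with $m(\y)>0$ is the parent of at
    least $k-1$ vertices of $B'$ and a neighbor of at most $k$. Now
    $k-2\ge k/3$ and Lemma~\ref{lem:M} give $D_1-D_0\ge kL/100$. So $|D_0|$ or
    $|D_1|$ is at least $kL/200$, which is the first claim.

    For the other claims, note that a move out of $\x$ in round $t$ has
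    influence at least $-H(\x,T-t)$. Thus
    \[
        D_0\ \ge\ -k\sum_{\x\in V}\big(H(\x,T)+H(\x,T-1)\big)\ =\ -2k,
    \]
    and $D_1\ge kL/100-2k$. If all $a_\x$ are zero, then $D_0=0$.
\end{proof}


\section{Number of Rounds, Vertices and Chips}
\label{sec:num}

In this section we show that Theorem~\ref{thm:div} is sharp up to an absolute
constant. In particular, the upper bound $O(\sqrt{kT})$ mentioned without proof
in \cite[Section~5]{CDFS} holds for fixed $k$, but not uniformly in $k$. Call a
vertex $\x$ \emph{active} if $f(\x,t)\not\equiv0\pmod k$ for some $t<T$.

\begin{thm}
    \label{thm:num}
    Every even initial configuration satisfies $|D|\le20kL$. If $\kappa\ge1$
    and there are at most $\kappa$ active vertices, or at most $\kappa$ chips,
    then
    \[
        |D|\le20\,k^{3/2}\sqrt{\lceil\log_2\kappa\rceil}+10.
    \]
\end{thm}

For fixed $k$, a discrepancy of $D$ therefore requires $\exp(\Omega(D^2))$
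active vertices and $\exp(\Omega(D^2))$ chips, as was found
in~\cite[Section~7]{CDFS}.

The proof uses summation by parts, in the manner of the bounds for finite
graphs in~\cite{BKKMU,SYKY}. This requires $H$ to vary slowly in time, which
follows from a familiar smoothing estimate for sums of independent integer
random variables (compare~\cite{BX}). We include a proof. Write $H(r,t)$ for
the common value of $H(\x,t)$ on the sphere $|\x|=r$, and put $H(r,t):=0$ for
$t<0$.

\begin{lem}
    \label{lem:smooth}
    For all $r\ge0$ we have $\sum_t H(r,t)\le2(k-1)^{-r}$ and
    \[
        \sum_t|H(r,t)-H(r,t-2)|
        \ \le\ 8\,(k-1)^{-r}\min\Big\{1,\sqrt{k/(r+1)}\Big\}.
    \]
\end{lem}

\begin{proof}
    Let $\|\cdot\|$ be the sum of the absolute values of the coefficients of a
    power series. This norm is submultiplicative. Let $F(z)$ be the series
    whose coefficient of $z^t$ is the probability that a random walk from
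    $\x\ne\0$ first reaches $\x^-$ at step $t$. Until then, each step leads
    towards the origin with probability $1/k$, so the gambler's ruin formula
    gives $F(1)=1/(k-1)$. Cut a walk at its first visits to the distances
    $r-1,\ldots,0$ and at its subsequent returns to $\0$. This shows
    \begin{equation}
        \sum_t H(r,t)z^t=\frac{F^r}{1-zF},\qquad\text{where}\quad
        \Big\|\frac1{1-zF}\Big\|=\frac{k-1}{k-2}\le2.
        \label{eq:gf}
    \end{equation}
    The first claim follows.

    The coefficients of $Q:=(k-1)F$ are nonnegative and sum to $1$. Those of
    $z$ and $z^3$ are $(k-1)/k$ and $(k-1)^2/k^3$, both at least $1/(8k)$.
    With $\alpha:=1/(4k)$ and $U:=(z+z^3)/2$, we can thus write
    $Q=\alpha U+(1-\alpha)S$ with $\|S\|=1$. A row of Pascal's triangle first
    rises and then falls, so the usual bound on its middle entry gives
    \[
        \|(1-z^2)U^j\|=2^{1-j}\binom{j}{\lfloor j/2\rfloor}
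        \le\frac2{\sqrt{j+1}}.
    \]
    The weights $b_j:=\binom rj\alpha^j(1-\alpha)^{r-j}$ satisfy
    $\sum_j b_j=1$ and
    \[
        \sum_{j=0}^r\frac{b_j}{j+1}
        =\frac{1-(1-\alpha)^{r+1}}{\alpha(r+1)}\le\frac{4k}{r+1}.
    \]
    By the binomial theorem and the Cauchy--Schwarz inequality,
    \[
        \|(1-z^2)Q^r\|\le\sum_{j=0}^r\frac{2b_j}{\sqrt{j+1}}
        \le4\min\Big\{1,\sqrt{k/(r+1)}\Big\}.
    \]
    Multiplying the identity in~\eqref{eq:gf} by $1-z^2$ now gives the second
    claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:num}]
    By symmetry and~\eqref{eq:mean}, moves out of $\0$ have influence zero.
    Let $|\x|=r\ge1$ and $g(u):=H(r-1,u)-H(r+1,u)$. By~\eqref{eq:mean}, a move
    out of $\x$ in round $t$ has influence $(1-\frac1k)\,g(T-t-1)$ if it goes
    to $\x^-$, and $-\frac1k\,g(T-t-1)$ otherwise.

    Let $e(t)$ be the number of chips that $\x$ sends to $\x^-$ in rounds
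    $0,\ldots,t$, minus $1/k$ times the number of all chips it sends in these
    rounds. Then $e(t)=0$ for $t<0$, and the rotor guarantees $|e(t)|\le1$.
    Since $\x$ is empty unless $\x\sim t$,
    \begin{align*}
        \CON(\x)
        &=\sum_{t:\,\x\sim t}\big(e(t)-e(t-2)\big)\,g(T-t-1)\\
        &=\sum_{t:\,\x\sim t}e(t)\,\big(g(T-t-1)-g(T-t-3)\big).
    \end{align*}
    Applying Lemma~\ref{lem:smooth} to $r-1$ and $r+1$, we obtain
    \begin{equation}
        |\CON(\x)|\le10\,(k-1)^{1-r}\min\big\{1,\sqrt{k/r}\big\}.
        \label{eq:con}
    \end{equation}
    The sphere of radius $r$ has $k(k-1)^{r-1}$ vertices. Hence, for every
    $R\in\N_0$,
    \begin{equation}
        \sum_{|\x|\le R}|\CON(\x)|
        \le10k\sum_{r=1}^R\min\big\{1,\sqrt{k/r}\big\}
        \le20k\min\big\{R,\sqrt{kR}\big\}.
        \label{eq:ball}
    \end{equation}
    By Lemma~\ref{lem:basic}, the case $R=T$ is the first claim.

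    Now take $R=\lceil\log_2\kappa\rceil$. By~\eqref{eq:ball}, it suffices to
    show $\sum_{|\x|>R}|\CON(\x)|\le10$. By~\eqref{eq:con} each term is at
    most $10\cdot2^{-R}\le10/\kappa$, and by Lemma~\ref{lem:basic} only active
    vertices give nonzero terms. This settles the case of at most $\kappa$
    active vertices. If there are at most $\kappa$ chips, each round has at
    most $\kappa$ moves, so Lemma~\ref{lem:smooth} bounds the sum by
    \[
        \kappa\sum_{r>R}\sum_u\big(H(r-1,u)+H(r+1,u)\big)
        \le\kappa\sum_{r>R}5\cdot2^{-r}\le5. \qedhere
    \]
\end{proof}


\section{Conclusion}

For every choice of rotors on the $k$-regular tree with $k\ge3$, the largest
single vertex discrepancy that an even configuration can produce in $T$ rounds
is $\Theta(k\min\{T,\sqrt{kT}\})$, with absolute constants. The lower bound
comes from the inequality $D_1-D_0\ge(k-2)M$. Its right-hand side vanishes for
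$k=2$, in agreement with the bounded discrepancy on the infinite path.

The problem raised in~\cite{CDFS} of characterizing the graphs with bounded
discrepancy is not settled here. Since the proof of Theorem~\ref{thm:div} needs
no formula for the transition probabilities, it may be of use on other
expanding graphs on which residues can be forced.


\end{document}
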